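\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{nnthm}{Theorem}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\Mp}{\mathfrak{p}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\nb}{\overline{\mathfrak{n}}}
\newcommand{\Mu}{\mathfrak{u}}
\newcommand{\ub}{\overline{\mathfrak{u}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Hodge theory for Kostant cohomology of Lie superalgebras}
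\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kostant computed nilradical cohomology by means of an inner product for which the boundary and coboundary operator are adjoint. For most representations of Lie superalgebras there is no such inner product, and the two operators need not be disjoint. We show that a harmonic theory exists nevertheless. Every simple highest weight module over a symmetrisable contragredient Lie superalgebra has a canonical positive definite inner product for which the two operators of the Borel nilradical satisfy the K\"ahler identities. For an arbitrary parabolic subalgebra we prove that they satisfy an analogue of the $\partial\overline{\partial}$-lemma exactly when the quabla operator has no non-trivial Jordan block at zero. This is automatic for Borel subalgebras, and for finite dimensional modules of basic classical Lie superalgebras if the Levi subalgebra is even. Homology, cohomology and Dirac cohomology are then canonically isomorphic and completely reducible. As an application, we show that disjointness alone implies the existence of a Bernstein-Gelfand-Gelfand resolution, and we give a sufficient condition which can be read off from characters.
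\end{abstract}

\section{Introduction and main results}

Kostant's computation in \cite{Ko} of the cohomology of the nilradical $\mn$ of a parabolic subalgebra rests on a harmonic theory. The space of chains $\Lambda^\bullet\nb\otimes W$ carries a boundary operator $\partial$ and a coboundary operator $d$. For a finite dimensional module $W$ of a semisimple Lie algebra they are adjoint, up to sign, for a positive definite inner product. Hence they are disjoint, and both homology and cohomology are given by the kernel of the quabla operator $\Box=\partial d+d\partial$. The method has been carried over to Kac-Moody algebras, see \cite{GL,Ku}, and to unitarisable modules of Lie superalgebras, see e.g. \cite{CZ,CKW}.

For Lie superalgebras unitarisability is exceptional. Coulembier studied $\partial$ and $d$ without this assumption in \cite{Co}. He proved that a finite dimensional simple module has a Bernstein-Gelfand-Gelfand (BGG) resolution if the operators are disjoint and the homology is completely reducible. He also observed that disjointness fails already for $\mathfrak{osp}(1|2)$. This leaves the question of what replaces Kostant's harmonic theory in general.

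The same question arises for Dirac cohomology. For semisimple Lie algebras, Huang and Xiao \cite{HX} used Kazhdan-Lusztig theory to identify the Dirac cohomology of simple modules in parabolic category $\cO$ with their Kostant cohomology. For Lie superalgebras, Xiao \cite{Xi} and Noja, Schmidt and Senghaas \cite{NSS} obtained such an isomorphism for unitarisable modules. In \cite{NSS} an embedding is obtained under weaker conditions, and some families are computed.

Throughout, $\mg=\ub+\mh+\Mu$ is a symmetrisable contragredient Lie superalgebra with its triangular decomposition. This includes all basic classical Lie superalgebras with any Borel subalgebra, as well as symmetrisable Kac-Moody algebras and superalgebras. We write $\Mp=\ml+\mn$ for a parabolic subalgebra containing $\mh+\Mu$, so that $\mg=\nb+\ml+\mn$. The simple module with highest weight $\lambda\in\mh^\ast$ is $L(\lambda)$, and no integrality or reality condition is imposed on $\lambda$. Inner products are hermitian and positive definite, with orthogonal weight spaces, and $\dagger$ denotes the adjoint.

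Our first result combines Theorems \ref{thmharm} and \ref{thmBorel}.

\begin{nnthm}
There are unique inner products on $\ub$ and $L(\lambda)$, once the lengths of the generators are fixed, such that the K\"ahler identities
\[\partial d^\dagger+d^\dagger\partial=0,\qquad \partial\partial^\dagger+\partial^\dagger\partial=dd^\dagger+d^\dagger d=:\Delta\]
hold on $\Lambda^\bullet\ub$ and on $\Lambda^\bullet\ub\otimes L(\lambda)$. They satisfy $\Delta\ge|\Box|$ and
\[H_\bullet(\ub,L(\lambda))\cong\ker\Delta\cong H^\bullet(\Mu,L(\lambda)).\]
\end{nnthm}

In Kostant's setting $\Delta=-\Box$. In general the inner product is not contravariant and $\ker\Delta$ is smaller than $\ker\Box$. The second result, Theorem \ref{thmpar}, describes the difference, for all parabolic subalgebras.

\begin{nnthm}
Let $K$ be the generalised kernel of $\Box$ on $\Lambda^\bullet\nb\otimes L(\lambda)$. The following are equivalent.
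\begin{enumerate}
\item The operator $\Box$ vanishes on $K$.
\item The $\ml$-module $K$ is completely reducible.
\item There are graded $\ml$-submodules $\cH$ and $P$ with
\[K=\cH\oplus P\oplus\partial P\oplus dP\oplus\partial dP,\]
such that $\partial$ and $d$ vanish on $\cH$, and $\partial d=-d\partial$ is injective on $P$.
\end{enumerate}
\end{nnthm}

Condition (2) holds for every $\lambda$ if $\Mp$ is the Borel subalgebra. If $\mg$ is basic classical and $\ml$ is even, it holds for every simple module in parabolic category $\cO$, so in particular for every finite dimensional one. For other Levi subalgebras it can fail, and Example \ref{exfail} shows that the next result, Theorem \ref{thmDirac}, can then fail as well.

\begin{nnthm}
Under these equivalent conditions, every homology class and every cohomology class has a representative in $\ker\partial\cap\ker d$. This gives canonical isomorphisms of completely reducible $\ml$-modules between $H_\bullet(\nb,L(\lambda))$, $H^\bullet(\mn,L(\lambda))$ and the Dirac cohomology of $L(\lambda)$.
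\end{nnthm}

The operators are disjoint precisely when (3) holds with $P=0$. This allows us to remove the hypothesis of complete reducibility from the existence theorems of \cite{Co}, in Theorem \ref{thmBGG}.

\begin{nnthm}
Let $\mg$ be basic classical and $W$ a finite dimensional simple module. If $\partial$ and $d$ are disjoint, then $H_\bullet(\nb,W)$ is completely reducible and $W$ has a resolution by direct sums of generalised Verma modules. This is the case whenever, in each degree, the composition factors of $K$ are pairwise non-isomorphic.
\end{nnthm}

We do not give a closed formula for $\ker\Delta$, and the last theorem is not a classification of BGG resolutions.

The proofs use only finite dimensional linear algebra. We define the inner product one weight at a time, as the geometric mean of the two inner products induced by $\partial$ and by $d$. This forces one component of the K\"ahler identities, and a supertrace identity then forces the others. The model for this is the theory of harmonic metrics of Corlette and Simpson \cite{Cor,Si}, with the supertrace identity in the role of the Siu-Sampson Bochner formula. The decomposition in (3) is modelled on the $dd^c$-lemma of \cite{DGMS}. Positivity behind indefinite invariant forms is also the theme of \cite{SV,EW}, but we use no results from these papers.

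Section \ref{secclass} recalls the classical argument and Section \ref{secKos} sets up the operators. The inner products are constructed in Section \ref{secharm} and the Hodge decomposition is derived in Section \ref{secHodge}. Section \ref{secappl} contains the applications and Section \ref{secex} two orthosymplectic examples. The formula for the quabla operator is proved in the Appendix.

\section{Kostant's harmonic theory for Lie algebras}
\label{secclass}

Let $\mg$ be a semisimple Lie algebra and $W$ a finite dimensional simple module. The compact real form provides inner products on $\nb$ and $W$ for which $d=-\partial^\dagger$. If $d\partial x=0$, then $\|\partial x\|^2=-\langle d\partial x,x\rangle=0$, and likewise with the operators interchanged. So $\partial$ and $d$ are \emph{disjoint}:
\[\ker d\cap\im\partial=0=\ker\partial\cap\im d.\]
It follows that the space of chains is $\im\partial\oplus\ker\Box\oplus\im d$. Finally, $\Box$ is a difference of Casimir operators, which makes its kernel computable.

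For a general simple highest weight module, the formula for $\Box$ survives but the invariant form is indefinite. We will keep positivity and give up the relation $d=-\partial^\dagger$. There are then two operators of degree $-1$, namely $\partial$ and $d^\dagger$. They turn out to be related like the two Dolbeault operators of a K\"ahler manifold, except that the anticommutator of $\partial$ with $d$ is $\Box$ rather than zero.

\section{Kostant cohomology for contragredient superalgebras}
\label{secKos}

\subsection{Algebras and modules}

We assume that $\mg$ is generated by a finite dimensional even abelian subalgebra $\mh$ and finitely many homogeneous elements $e_i,f_i$, $i\in I$. These have weights $\alpha_i$ and $-\alpha_i$, where the $\alpha_i\in\mh^\ast$ are linearly independent. We require that $[e_i,f_i]\in\mh$, that $[e_i,f_j]=0$ for $i\ne j$, and that $\mg$ has a non-degenerate even supersymmetric invariant form $(\cdot,\cdot)$. The subalgebras $\Mu$ and $\ub$ are generated by the $e_i$ and by the $f_i$. For $u\in\mg_\beta$ and $x\in\mg_{-\beta}$ we have $[u,x]=(u,x)h_\beta$, where $h_\beta\in\mh$ corresponds to $\beta$ under the form.

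All basic classical Lie superalgebras are of this type, see \cite{Mu}, provided $\mathfrak{psl}(n|n)$ is replaced by $\mathfrak{gl}(n|n)$. This replacement changes neither the chain spaces nor the operators on them.

A subset $J\subset I$ defines a parabolic subalgebra $\Mp=\ml+\mn$, where $\ml$ is generated by $\mh$ and the $e_j,f_j$ with $j\in J$. The algebra $\ml$ satisfies the same assumptions as $\mg$, and $\ub=\ub_\ml\oplus\nb$ with $\ub_\ml=\ub\cap\ml$. We fix $\rho\in\mh^\ast$ with $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$ and set $c(\mu)=(\mu+2\rho,\mu)$.

We write $\nu>\mu$ if $\nu-\mu$ is a non-empty sum of simple roots. By $\cO$ we mean the category of weight modules with finite dimensional weight spaces which have only finitely many weights above any given $\mu$. We can therefore argue by descending induction on weights. Parity is counted as part of the weight, so weight spaces are homogeneous.

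\begin{lemma}
\label{lemcr}
If $M\in\cO$ and the natural map $M^{\Mu}\to M/\ub M$ is bijective, then $M$ is completely reducible.
\end{lemma}
\begin{proof}
By surjectivity and descending induction, $M$ is generated by $M^\Mu$. Let $v\in M^\Mu$ be a weight vector. A non-zero proper submodule of $\cU(\mg)v$ would contain a non-zero element of $M^\Mu\cap\ub M$, contradicting injectivity. So $M$ is a sum of simple modules.
\end{proof}

\subsection{The boundary and coboundary operator}

For $M\in\cO$ put $C_k(\nb,M)=\Lambda^k\nb\otimes M$, with the super exterior power. The weight spaces of $C_\bullet(\nb,M)$ are finite dimensional. The boundary operator is defined by $\partial=0$ on $C_0$ and
\[\partial(x\wedge f)=-x\cdot f-x\wedge\partial f\qquad(x\in\nb).\]
The form identifies $\nb$ with the restricted dual of $\mn$, and $d$ is the resulting Chevalley-Eilenberg coboundary operator of $\mn$. Both are $\ml$-module morphisms of square zero. They define $H_\bullet(\nb,M)$ and $H^\bullet(\mn,M)$. In \cite{Co} they are called $\delta^\ast$ and $\delta$.

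Chains are graded by degree and parity. Interchanging objects of bidegrees $(k,p)$ and $(k',p')$ produces the sign $(-1)^{kk'+pp'}$, and commutators are graded accordingly. A homogeneous linear map between coefficient spaces is extended to chains by the same rule. For weight preserving operators of odd degree we write $\{A,B\}=AB+BA$. In particular $\Box=\{\partial,d\}$.

Now take $\nb=\ub$. Let $\{x_s\}$ be a basis of $\ub$ of root vectors and $\{u_s\}$ the basis of $\Mu$ with $(u_s,x_t)=\delta_{st}$. Let $\varepsilon_s$ be left multiplication by $x_s$ on $\Lambda=\Lambda^\bullet\ub$, and $\iota_s$ the graded derivation with $\iota_sx_t=\delta_{st}$. Then
\begin{equation}
\label{eqops}
\partial=\partial_0-\sum_sx_s\iota_s,\qquad d=d_0+\sum_s\varepsilon_su_s,
\end{equation}
where $x_s$ and $u_s$ act only on $M$, and $\partial_0,d_0$ are the operators for trivial coefficients. The operator $\partial_0$ is a sum of terms $\varepsilon_r\iota_s\iota_t$, and $d_0$ is a sum of terms $\varepsilon_s\varepsilon_t\iota_r$. If $\beta>0$ is not a simple root, then
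\begin{equation}
\label{eqgen}
\partial_0:(\Lambda^2\ub)_{-\beta}\to\ub_{-\beta}\ \text{ is surjective},\qquad d_0:\ub_{-\beta}\to(\Lambda^2\ub)_{-\beta}\ \text{ is injective}.
\end{equation}
Indeed, up to sign the first map is the bracket of $\ub$ and the second is the transpose of the bracket of $\Mu$.

An operator $A:\Lambda\otimes E\to\Lambda\otimes E'$ has \emph{order at most $r$} if all its $(r+1)$-fold graded commutators with the $\varepsilon_s$ vanish. This holds for a sum of terms which each contain at most $r$ factors $\iota_s$. The graded commutator of operators on $\Lambda$ of orders at most $r$ and $r'$ has order at most $r+r'-1$.

\begin{lemma}
\label{lemloc}
Let $A$ preserve weights and have order at most $r$. If $A$ vanishes in all weights $\nu>\mu$, then it vanishes on $(\Lambda^k\otimes E)_\mu$ for $k>r$. If $A$ vanishes on $\Lambda^k\otimes E$ for all $k\le r$, then $A=0$.
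\end{lemma}
\begin{proof}
Let $k>r$. Expanding a $k$-fold commutator expresses $A(x_{s_1}\wedge\dots\wedge x_{s_k}\otimes v)$ through the values of $A$ on chains obtained by omitting at least one factor $x_{s_i}$. These chains have higher weight and lower degree.
\end{proof}

\subsection{The quabla operator}

The Casimir operator acts on $v\in M_\nu$ by $\Omega v=c(\nu)v+2\sum_sx_su_sv$. It commutes with $\mg$ and equals $c(\lambda)$ on $L(\lambda)$. The next formula is due to Kostant. See \cite{Ku} for Kac-Moody algebras and \cite[Theorem 4.2]{Co} for basic classical Lie superalgebras. A proof in our generality is given in the Appendix.

\begin{proposition}
\label{propquabla}
On the weight space $C_\bullet(\ub,M)_\mu$ we have $\Box=\frac12(c(\mu)-1\otimes\Omega)$.
\end{proposition}

Since $\ub$ is the semidirect product of $\ub_\ml$ and $\nb$, and similarly for $\Mu$, we have
\begin{equation}
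\label{eqsplit}
C_\bullet(\ub,M)=C_\bullet\big(\ub_\ml,C_\bullet(\nb,M)\big),\qquad\partial=\partial_\ml+\partial_\mn,\qquad d=d_\ml+d_\mn.
\end{equation}
Here $\partial_\ml,d_\ml$ are the operators of $\ml$ with coefficients in $C_\bullet(\nb,M)$. The operators $\partial_\mn,d_\mn$ are those of $C_\bullet(\nb,M)$. They are $\ml$-module morphisms, so they anticommute with $\partial_\ml$ and $d_\ml$. Applying Proposition \ref{propquabla} to $\mg$ and to $\ml$ gives
\begin{equation}
\label{eqparquabla}
\Box=\tfrac12\big(\Omega_\ml-c(\lambda)\big)\qquad\text{on }C_\bullet(\nb,L(\lambda)),
\end{equation}
with $\Omega_\ml$ the Casimir operator of $\ml$.

\section{Harmonic inner products}
\label{secharm}

\subsection{A completion lemma}

Let $T$ be a graded space with operators $\partial$ and $d$ of degrees $-1$ and $1$, such that $\partial^2=d^2=0$. Given an inner product for which the degrees are orthogonal, we set
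\[F=\{\partial,d^\dagger\},\qquad Y=\{\partial,\partial^\dagger\}-\{d,d^\dagger\}.\]
The \emph{K\"ahler identities} are the equations $F=0$ and $Y=0$.

\begin{lemma}
\label{lemcompl}
Let $T=\bigoplus_{k\ge0}T_k$ be finite dimensional and let $\{\partial,d\}$ be a scalar $w\in\mC$. Assume that $\partial:T_1\to T_0$ is surjective and $d:T_0\to T_1$ is injective. Suppose inner products on the $T_k$ with $k\ge1$ are given, such that
\[Y|_{T_k}=0\ \text{ for }k\ge2,\qquad F|_{T_k}=0\ \text{ for }k\ge3.\]
Then there is exactly one inner product on $T_0$ for which the K\"ahler identities hold on $T$.
\end{lemma}

Note that the hypotheses do not involve an inner product on $T_0$.

\begin{proof}
Choose an auxiliary inner product $\langle\cdot,\cdot\rangle_0$ on $T_0$ and denote the corresponding adjoints by $\ast$. The operators $A=\partial\partial^\ast$ and $B=d^\ast d$ on $T_0$ are positive definite. For the inner product $\langle H\cdot,\cdot\rangle_0$, with $H$ positive definite, we have $Y|_{T_0}=AH-H^{-1}B$. The equation $HAH=B$ has the unique positive definite solution
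\[H=A^{-1/2}\big(A^{1/2}BA^{1/2}\big)^{1/2}A^{-1/2},\]
the geometric mean of $A^{-1}$ and $B$, cf. \cite{PW}. This proves uniqueness. With this choice, $Y$ vanishes outside $T_1$. Since $F$ has degree $-2$, it vanishes outside $T_2$.

Put $\str=\sum_k(-1)^k\tr_{T_k}$, and let $a_1,\dots,a_4$ be operators of odd degree whose degrees add up to zero. We have $\str(a_1[a_2,Z])=\str(\{a_1,a_2\}Z)$ for $Z=\{a_3,a_4\}$. The Jacobi identity for $a_2,a_3,a_4$ therefore gives
\begin{equation}
\label{eqtrace}
\str\big(\{a_1,a_2\}\{a_3,a_4\}+\{a_1,a_3\}\{a_2,a_4\}+\{a_1,a_4\}\{a_2,a_3\}\big)=0.
\end{equation}
Write $\Delta_\partial=\{\partial,\partial^\dagger\}$ and $\Delta_d=\{d,d^\dagger\}$. The choices $(\partial,\partial,\partial^\dagger,\partial^\dagger)$ and $(d,d,d^\dagger,d^\dagger)$ in \eqref{eqtrace} give $\str\Delta_\partial^2=\str\Delta_d^2=0$. The choice $(\partial,d^\dagger,\partial^\dagger,d)$ gives
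\[\str(FF^\dagger)+\str(\Delta_\partial\Delta_d)+|w|^2\str1=0.\]
The last term is zero, since $w\str1=\str\{\partial,d\}=0$. Hence
\[\str(Y^2)=-2\str(\Delta_\partial\Delta_d)=2\str(FF^\dagger).\]
Now $Y$ is self-adjoint and supported on $T_1$, so the left-hand side is $-\tr(Y^2)\le0$. The operator $FF^\dagger$ is supported on $T_0$, so the right-hand side is $2\tr(FF^\dagger)\ge0$. Thus $Y=0$ and $F=0$.
\end{proof}

\subsection{The nilradical}

An inner product on $\ub$ induces one on $\Lambda$ as follows. We take the basis $\{x_s\}$ orthonormal, and let the non-zero ordered monomials $\prod_sx_s^{n_s}$ be orthogonal, of squared length $\prod_sn_s!$. Then $\varepsilon_s^\dagger=\iota_s$, and this property shows that the result does not depend on the basis. Consequently $\partial_0$ and $d_0^\dagger$ have order at most $2$, while $\partial_0^\dagger$ and $d_0$ have order at most $1$.

\begin{proposition}
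\label{propnil}
There is a unique inner product on $\ub$ with $\|f_i\|=1$ for which the K\"ahler identities hold on $\Lambda$.
\end{proposition}
\begin{proof}
We define the inner product on $\ub_{-\beta}$ by induction on the height of $\beta>0$, in such a way that the identities hold on $\Lambda_{-\beta}$. If $\beta$ is simple, all operators vanish on $\Lambda_{-\beta}=\mC f_i$.

Otherwise, choose provisional inner products on the root spaces not yet treated. By induction $F$ and $Y$ vanish in all weights above $-\beta$. Their orders are at most $3$ and $2$. Put $T_k=(\Lambda^{k+1}\ub)_{-\beta}$. By Lemma \ref{lemloc}, $F$ vanishes on $T_k$ for $k\ge3$ and $Y$ vanishes on $T_k$ for $k\ge2$. The remaining hypotheses of Lemma \ref{lemcompl} are Proposition \ref{propquabla} and \eqref{eqgen}. That lemma supplies the unique suitable inner product on $T_0=\ub_{-\beta}$.
\end{proof}

From now on $\ub$ carries this inner product. Its restriction to $\ub_\ml$ is the corresponding inner product for $\ml$, by uniqueness.

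\subsection{Modules}

\begin{definition}{\rm
An inner product on $M\in\cO$ is \emph{harmonic} if the K\"ahler identities hold on $C_\bullet(\ub,M)=\Lambda\otimes M$. It is \emph{admissible} if on this space $F=0$ and $Y=1\otimes y$ for some operator $y$ on $M$.}
\end{definition}

We need a slightly more general construction than the one for simple modules. Let $E_1,E_0\in\cO$, and let $\partial_E:E_1\to E_0$ and $d_E:E_0\to E_1$ be $\mg$-module morphisms. Place $E_j$ in degree $j$. The space $T=\Lambda\otimes(E_0\oplus E_1)$, graded by total degree, carries the operators
\[\widetilde\partial=\partial+\partial_E,\qquad\widetilde d=d+d_E,\]
which have square zero.

\begin{proposition}
\label{proptwo}
Assume that $E_1$ has an admissible inner product and that $\{\widetilde\partial,\widetilde d\}$ is a scalar on each weight space of $T$. Assume also that for every weight $\mu$ one of the following holds.
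\begin{itemize}
\item[(i)] The weight space $T_\mu$ is concentrated in degree $0$.
\item[(ii)] In weight $\mu$, the map $\widetilde\partial:T_1\to T_0$ is surjective and $\widetilde d:T_0\to T_1$ is injective.
\end{itemize}
Then $E_0$ has an inner product for which $\widetilde\partial$ and $\widetilde d$ satisfy the K\"ahler identities. It is unique once it is fixed on the weight spaces of type (i).
\end{proposition}
\begin{proof}
Let $F$ and $Y$ be formed with $\widetilde\partial$ and $\widetilde d$. We claim that for any inner product on $E_0$, the restrictions of $F$ and $Y$ to $\Lambda\otimes E_j$ have order at most $2-j$ and $1-j$ respectively. We check this on components, using \eqref{eqops}.

On the component $E_1\to E_1$, admissibility shows that $F$ is zero and that $Y$ has order $0$.

On the component $E_0\to E_0$, the terms which involve only $\partial_0$, $d_0$ and their adjoints cancel, by Proposition \ref{propnil}. The other terms of $F$ have order at most $2$, and those of $Y$ have order at most $1$.

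The remaining components are
\begin{align*}
F:&\quad\{\partial,d_E^\dagger\}+\{\partial_E,d^\dagger\}&&\text{from }E_1\text{ to }E_0,\\
Y:&\quad\{\partial,\partial_E^\dagger\}-\{d_E,d^\dagger\}&&\text{from }E_0\text{ to }E_1,\\
Y:&\quad\{\partial_E,\partial^\dagger\}-\{d,d_E^\dagger\}&&\text{from }E_1\text{ to }E_0.
\end{align*}
The maps $\partial_E,d_E$ and their adjoints anticommute with $\partial_0,d_0$ and their adjoints. So the first two expressions are sums of terms with one factor $\iota_s$, and the third contains no such factor. This proves the claim.

We now define the inner product on $(E_0)_\mu$ by descending induction, with provisional choices on the weight spaces not yet treated. In case (i) all operators vanish on $T_\mu$. In case (ii), the claim and Lemma \ref{lemloc} show that in weight $\mu$ the operator $F$ vanishes in total degree at least $3$, and $Y$ vanishes in total degree at least $2$. Lemma \ref{lemcompl}, applied to $T_\mu$, completes the induction step.
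\end{proof}

\begin{theorem}
\label{thmharm}
For every $\lambda\in\mh^\ast$, the module $L(\lambda)$ has a harmonic inner product, unique up to a positive scalar. A module in $\cO$ has a harmonic inner product if and only if it is completely reducible.
\end{theorem}
\begin{proof}
Apply Proposition \ref{proptwo} with $E_1=0$ and $E_0=L(\lambda)$. The quabla operator is scalar on weight spaces by Proposition \ref{propquabla}. The weight $\lambda$ is of type (i). Every other weight is of type (ii), because $L(\lambda)$ is generated over $\ub$ by its highest weight vector and has no other singular vectors.

An orthogonal sum of harmonic inner products is harmonic. Conversely, the identity $Y=0$ on $C_0=M$ gives $\ker d=\ker\partial^\dagger$. This means $M^\Mu=(\ub M)^\perp$, so Lemma \ref{lemcr} applies.
\end{proof}

For $\mathfrak{sl}(2)$ with $[e,f]=h$ and $(e,f)=1$, the construction gives $\|f^kv_\lambda\|^2=\prod_{j=1}^k|j(\lambda-j+1)|$, the absolute value of the Shapovalov form. In the setting of Section \ref{secclass}, the relation $d=-\partial^\dagger$ implies the K\"ahler identities, so we recover Kostant's inner product.

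\section{The Hodge decomposition}
\label{secHodge}

\subsection{Borel subalgebras}

Consider a graded space on which $\partial$ and $d$ anticommute. A \emph{dot} is a homogeneous line on which both operators vanish. A \emph{square} is a subspace with basis $p,\partial p,dp,\partial dp$ for some homogeneous $p$. Dots and squares are indecomposable graded modules over the exterior algebra on $\partial$ and $d$. By the Krull-Schmidt theorem, a direct summand of a finite direct sum of dots and squares is again such a sum.

\begin{lemma}
\label{lemKahler}
Let $T$ be finite dimensional and satisfy the K\"ahler identities, with $\{\partial,d\}=w\in\mC$. Put $\Delta=\{\partial,\partial^\dagger\}=\{d,d^\dagger\}$. Then $\Delta\ge|w|$, and $\ker\Delta$ maps isomorphically onto the homology of $\partial$ and onto the cohomology of $d$. If $w=0$, then $T$ is the direct sum of $\ker\Delta$, which is a sum of dots, and of squares.
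\end{lemma}
\begin{proof}
The statement on (co)homology is the usual finite dimensional Hodge decomposition, applied to $\partial$ and to $d$. For $|\theta|=1$ the anticommutator of $\partial+\theta d^\dagger$ with its adjoint is $2\Delta+\overline\theta w+\theta\overline w$. This is positive semidefinite for all $\theta$, so $\Delta\ge|w|$.

Let $w=0$. The operator $\Delta$ commutes with $\partial$, $d$ and their adjoints, and all four vanish on $\ker\Delta$. On the eigenspace with eigenvalue $a>0$ we have $\{\partial,\partial^\dagger\}=\{d,d^\dagger\}=a$, while all other anticommutators among the four operators vanish. These are the relations of the Clifford algebra of two fermionic oscillators. The eigenspace is therefore freely generated under $\partial$ and $d$ by its intersection with $\ker\partial^\dagger\cap\ker d^\dagger$.
\end{proof}

Combining this lemma with Theorem \ref{thmharm} and Proposition \ref{propquabla} gives the following result.

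\begin{theorem}
\label{thmBorel}
On $C_\bullet(\ub,L(\lambda))$ we have $\Delta\ge|\Box|$ and
\[H_\bullet(\ub,L(\lambda))\cong\ker\Delta\cong H^\bullet(\Mu,L(\lambda)).\]
The space $\ker\Box$ is the sum of the weight spaces with $c(\mu)=c(\lambda)$. Each of them is a direct sum of dots and squares.
\end{theorem}

\subsection{Complete reducibility}

To pass to parabolic subalgebras we need a criterion for complete reducibility. Criteria of a different kind, for tensor products and in terms of singular vectors and the contravariant form, can be found in \cite{Co2,Mud}.

\begin{proposition}
\label{propcr}
Let $M\in\cO$ have an admissible inner product, and let $K$ be the generalised eigenspace of $\Omega$ with eigenvalue $a$. If $\Omega$ acts on $K$ as the scalar $a$, then $K$ is completely reducible.
\end{proposition}
\begin{proof}
Put $N=\frac12(\Omega-a)$. By assumption $M=K\oplus NM$, and $N$ is bijective on $NM$. Take $E_1=M$ and $E_0=NM$, with $\partial_E=N$ and with $d_E$ the inclusion. In weight $\mu$,
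\[\{\widetilde\partial,\widetilde d\}=\tfrac12(c(\mu)-\Omega)+N=\tfrac12(c(\mu)-a).\]
Since $\partial_E$ is surjective and $d_E$ is injective, condition (ii) of Proposition \ref{proptwo} holds for all $\mu$. So $T=\Lambda\otimes(E_0\oplus E_1)$ satisfies the K\"ahler identities for a suitable inner product.

The decomposition $M=K\oplus NM$ shows that $C_\bullet(\ub,K)$, shifted by one degree, is a direct summand of $T$ compatible with both operators. If $c(\mu)=a$, then $C_\bullet(\ub,K)_\mu$ is thus a sum of dots and squares, by Lemma \ref{lemKahler}. Squares contribute neither to homology nor to cohomology, so the natural map
\[K^\Mu=H^0(\Mu,K)\to H_0(\ub,K)=K/\ub K\]
is bijective in weight $\mu$. If $c(\mu)\ne a$, then $\Box$ is invertible on $C_\bullet(\ub,K)_\mu$ and both spaces vanish in weight $\mu$. Now apply Lemma \ref{lemcr}.
\end{proof}

\begin{lemma}
\label{lemadm}
Each $\ml$-module $C_k(\nb,L(\lambda))$ has an admissible inner product.
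\end{lemma}
\begin{proof}
Give $\nb\subset\ub$ and $L(\lambda)$ the inner products of Section \ref{secharm}. The inner product on \eqref{eqsplit} is then the tensor product of those on $\Lambda^\bullet\ub_\ml$ and $C_\bullet(\nb,L(\lambda))$. This space is bigraded by the numbers of factors from $\ub_\ml$ and from $\nb$. The component of bidegree $(-2,0)$ of $F=0$ reads $\{\partial_\ml,d_\ml^\dagger\}=0$. The component of bidegree $(0,0)$ of $Y=0$ reads
\[\{\partial_\ml,\partial_\ml^\dagger\}-\{d_\ml,d_\ml^\dagger\}=\{d_\mn,d_\mn^\dagger\}-\{\partial_\mn,\partial_\mn^\dagger\}.\]
The right-hand side is of the form $1\otimes y$, with $y$ preserving each $C_k(\nb,L(\lambda))$.
\end{proof}

\subsection{Arbitrary parabolic subalgebras}

Let $K=\bigoplus_kK_k$ be the generalised kernel of $\Box$ on $C_\bullet(\nb,L(\lambda))$. It is a direct summand compatible with $\ml$, $\partial$ and $d$. On the complementary summand $\Box$ is invertible, so that summand has no homology or cohomology.

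\begin{theorem}
\label{thmpar}
The following statements are equivalent.
\begin{enumerate}
\item The operator $\Box$ vanishes on $K$.
\item The $\ml$-module $K$ is completely reducible.
\item There are graded $\ml$-submodules $\cH$ and $P$ with $K=\cH\oplus P\oplus\partial P\oplus dP\oplus\partial dP$, such that $\partial$ and $d$ vanish on $\cH$, and $\partial d=-d\partial$ is injective on $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eqparquabla}, $K_k$ is a generalised eigenspace of $\Omega_\ml$. So (1) implies (2), by Lemma \ref{lemadm} and Proposition \ref{propcr} applied to $\ml$.

Assume (2). Write $K=\bigoplus_\mu S_\mu\otimes L_\ml(\mu)$, where $L_\ml(\mu)$ is the simple $\ml$-module with highest weight $\mu$ and $S_\mu$ is the space of $\ml$-singular vectors of weight $\mu$ in $K$. The operators $\partial_\mn$ and $d_\mn$ act through the spaces $S_\mu$. If $S_\mu\ne0$, then $c(\mu)=c(\lambda)$ by \eqref{eqparquabla}.

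By \eqref{eqsplit}, the space $C_\bullet(\ub_\ml,S_\mu\otimes L_\ml(\mu))$ is a direct summand of $C_\bullet(\ub,L(\lambda))$, compatible with the boundary and coboundary operator. Its weight space of weight $\mu$ is $S_\mu$, on which $\partial_\ml=d_\ml=0$. Therefore $(S_\mu,\partial_\mn,d_\mn)$ is a direct summand of $C_\bullet(\ub,L(\lambda))_\mu$. By Theorem \ref{thmBorel} it is a sum of dots and squares. Let $\cH$ be the $\ml$-module generated by the dots, for all $\mu$, and $P$ the one generated by the initial vectors $p$ of the squares. This proves (3).

Finally assume (3). Then $\Box$ vanishes on $\cH$ and $P$. It commutes with $\partial$ and $d$, so (1) holds.
\end{proof}

Condition (2) holds whenever $\ml$ is a reductive Lie algebra which acts locally finitely on $\nb$ and $L(\lambda)$. This covers the cases listed in the introduction.

\section{Dirac cohomology and BGG resolutions}
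\label{secappl}

\subsection{Dirac cohomology}

The spin module of $\nb+\mn$ is $\Lambda^\bullet\nb$, twisted by a character of $\ml$. Under this identification Kostant's cubic Dirac operator is a linear combination of $\partial$ and $d$ with non-zero coefficients, see \cite{HPR,Xi,NSS}. Rescaling the spaces $C_k$ conjugates any such combination to a multiple of $D=\partial+d$. We omit the twist and define
\[H_D(M)=\ker D/(\ker D\cap\im D).\]

\begin{theorem}
\label{thmDirac}
Assume the conditions of Theorem \ref{thmpar} and put $Z=\ker\partial\cap\ker d$. Then
\[Z\cap\im\partial=Z\cap\im d=\partial dK,\]
and the inclusion of $Z$ induces isomorphisms of completely reducible $\ml$-modules
\[Z/\partial dK\cong H_\bullet(\nb,L(\lambda)),\qquad Z/\partial dK\cong H^\bullet(\mn,L(\lambda)),\qquad Z/\partial dK\cong H_D(L(\lambda)).\]
\end{theorem}
\begin{proof}
Since $D^2=\Box$, both $Z$ and $\ker D$ lie in $K$. So everything can be computed in $K$. There we have $Z=\cH\oplus\partial dP$ and $\partial dK=\partial dP$. The images of $\partial$, $d$ and $D$ on $K$ are
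\[\partial P\oplus\partial dP,\qquad dP\oplus\partial dP,\qquad DP\oplus\partial dP.\]
In each case the kernel is the direct sum of the image and $\cH$.
\end{proof}

\subsection{Homological degrees}

The character of $L(\lambda)$ determines the Euler characteristic of its homology. A square has Poincar\'e polynomial $t^{k-1}(1+t)^2$, so the character also determines a second invariant. We state this for the Borel subalgebra. Let $|\alpha|\in\{0,1\}$ be the parity of a positive root $\alpha$, and let $\chi(\nu)$ be the coefficient of $e^\nu$ in $R(-1)\ch L(\lambda)$, where
\[R(t)=\prod_{|\alpha|=0}(1+te^{-\alpha})^{\dim\mg_\alpha}\prod_{|\alpha|=1}(1-te^{-\alpha})^{-\dim\mg_\alpha}.\]

\begin{corollary}
If $c(\mu)=c(\lambda)$, then $\sum_k(-1)^k\dim H_k(\ub,L(\lambda))_\mu=\chi(\mu)$ and
\[\sum_k(-1)^kk\dim H_k(\ub,L(\lambda))_\mu=-\sum_{\alpha>0}\sum_{n\ge1}(-1)^{(n-1)|\alpha|}\dim\mg_\alpha\;\chi(\mu+n\alpha).\]
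In particular, if $\mu$ occurs in exactly one homological degree, that degree is determined by $\ch L(\lambda)$.
\end{corollary}
\begin{proof}
The Poincar\'e polynomial of $C_\bullet(\ub,L(\lambda))_\mu$ is the coefficient of $e^\mu$ in $R(t)\ch L(\lambda)$. By Theorem \ref{thmBorel} it agrees with that of the homology modulo $(1+t)^2$. So the two polynomials have the same value and the same derivative at $t=-1$. It remains to note that $tR'(t)/R(t)$ takes the value $-\sum_{\alpha,n}(-1)^{(n-1)|\alpha|}\dim\mg_\alpha\,e^{-n\alpha}$ at $t=-1$.
\end{proof}

\subsection{BGG resolutions}

Let $\mg$ be basic classical and $W=L(\lambda)$ finite dimensional. We use the following result, \cite[Corollary 5.2]{Co}. If $H_\bullet(\nb,W)$ is completely reducible and isomorphic to $\ker\Box$, there is an exact complex
\begin{equation}
\label{eqBGG}
\cdots\to\cU(\mg)\otimes_{\cU(\Mp)}H_1(\nb,W)\to\cU(\mg)\otimes_{\cU(\Mp)}H_0(\nb,W)\to W\to0.
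\end{equation}

\begin{theorem}
\label{thmBGG}
Each of the following statements implies the next.
\begin{itemize}
\item[(a)] No simple $\ml$-module with highest weight $\mu$ such that $c(\mu)=c(\lambda)$ occurs more than once as a composition factor of the same $\Lambda^k\nb\otimes W$.
\item[(b)] The operator $\Box$ vanishes on $K$, and there are no degree $k$ and simple $\ml$-module $M$ with $[K_{k-1}:M]\ge1$, $[K_k:M]\ge2$ and $[K_{k+1}:M]\ge1$.
\item[(c)] The operators $\partial$ and $d$ are disjoint.
\item[(d)] The module $H_\bullet(\nb,W)$ is completely reducible and isomorphic to $\ker\Box$, and $W$ has the resolution \eqref{eqBGG} by direct sums of generalised Verma modules.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{eqparquabla}, (a) says that the composition factors of each $K_k$ are pairwise non-isomorphic. Suppose that $\Box^j\ne0=\Box^{j+1}$ on $K_k$ for some $j\ge1$. A composition factor of $\Box^jK_k$ then occurs both in $K_k\cap\ker\Box$ and in the quotient of $K_k$ by this submodule, a contradiction. So (a) implies (b).

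Assume (b) and apply Theorem \ref{thmpar}. A simple submodule of $P$ in degree $k$ would occur in $K_{k-1}$, in $K_{k+1}$ and twice in $K_k$. Hence $P=0$, and $\partial$ and $d$ vanish on $K$. The spaces $\ker d\cap\im\partial$ and $\ker\partial\cap\im d$ lie in $K$, so they are zero. This is (c).

Assume (c). On $\im\partial$ we have $\Box=\partial d$, which is injective there by disjointness. Thus $\partial K\subset K\cap\im\partial=0$, and similarly $dK=0$. It follows that $K=\ker\Box\cong H_\bullet(\nb,W)$. This module is completely reducible by Theorem \ref{thmpar}, so the result quoted above applies.
\end{proof}

Condition (a) depends only on the characters of $W$ and of the simple $\ml$-modules. The criterion for a full resolution in \cite[Theorem 7.1]{Co} is a special case of (b). The implication from (c) to (d) shows that the resolutions of \cite[Theorem 5.5]{Co} by induced modules are always BGG resolutions.

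\section{Orthosymplectic examples}
\label{secex}

The first example is the one used in \cite[Example 5.2]{Co} to show that disjointness can fail.

\begin{example}{\rm
Let $\mg=\mathfrak{osp}(1|2)$, with odd simple root $\delta$, and let $W=L(k\delta)$ have dimension $2k+1$. The only weights of $C_\bullet(\ub,W)$ with $c(\mu)=c(k\delta)$ are $k\delta$ and $-(k+1)\delta$. The latter weight space has Poincar\'e polynomial
\[2t+2t^2+\dots+2t^{2k}+t^{2k+1}=t+(1+t)^2(t+t^3+\dots+t^{2k-1}).\]
The homology in this weight is one dimensional, in degree $1$. By Theorem \ref{thmBorel}, the rest of the weight space consists of $k$ squares.}
\end{example}

The second example shows that the hypothesis of Theorem \ref{thmDirac} cannot be omitted.

\begin{example}
\label{exfail}
{\rm Let $\mg=\mathfrak{osp}(2n+2|2n)$ with $n\ge1$, let $W$ be the natural module, and let $\Mp$ be the stabiliser of an even isotropic line. Then $\ml=\mC\oplus\mathfrak{osp}(U)$ with $U=\mC^{2n|2n}$, and $\nb\cong U$ is abelian. The grading element has eigenvalues $1,0,-1$ on $W$, with eigenspaces $\mC,U,\mC$. Its eigenspace for $-1$ in $C_\bullet(\nb,W)$ is
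\[C_2=\Lambda^2U,\qquad C_1=U\otimes U,\qquad C_0=\mC.\]
Up to non-zero scalars, $\partial$ is the inclusion on $C_2$ and the contraction on $C_1$. The operator $d$ is skew-symmetrisation on $C_1$, and it maps $1\in C_0$ to the invariant tensor $\tau\in S^2U$.

The contraction of $\tau$ is the superdimension of $U$, which is zero. So $\tau\in\ker\partial\cap\ker d$ is a coboundary but not a boundary. If $s\in S^2U$ has non-zero contraction, then $\Box s$ is a non-zero multiple of $\tau$, while $\Box\tau=0$. Thus $\Box$ has a non-trivial Jordan block at zero. In this eigenspace the homology has dimension $\dim S^2U-1$, and the Dirac cohomology has dimension $\dim S^2U-2$.}
\end{example}

\appendix
\section{Appendix: The formula for the quabla operator}

We prove Proposition \ref{propquabla}. For $x\in\mg_{-\beta}$ and $y\in\mg_{-\gamma}$ in $\ub$, and $v\in M_\nu$, we first show that
\begin{align}
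\Box(x\wedge y)&=\Box x\wedge y+x\wedge\Box y+(\beta,\gamma)\,x\wedge y,\label{eqA1}\\
\Box(x\otimes v)&=\Box x\otimes v+x\otimes\Box v-(\beta,\nu)\,x\otimes v.\label{eqA2}
\end{align}
Here $\Box x$, $\Box y$ and $\Box(x\wedge y)$ are computed with trivial coefficients. These are multilinear identities, and we write the computations for even elements. The general case follows by the sign rule, that is, by extending scalars to a Grassmann algebra, see \cite{DM}.

The components of $z\in\mg$ in $\ub,\mh,\Mu$ are denoted by $z_-,z_0,z_+$. For $u,u'\in\Mu$ we use the pairing $\langle u\wedge u',x\wedge y\rangle=(u,x)(u',y)-(u',x)(u,y)$, so that $\langle u\wedge u',dx\rangle=-([u,u'],x)$.

The definitions of $\partial$ and $d$ give
\[\Box(x\wedge y)-\Box x\wedge y-x\wedge\Box y=x\cdot dy-y\cdot dx-d[x,y].\]
We pair the three terms with $u\wedge u'$. By invariance of the form and the Jacobi identity,
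\begin{align*}
\langle u\wedge u',x\cdot dy\rangle&=-([u,x]_+,[u',y])+([u',x]_+,[u,y]),\\
-\langle u\wedge u',y\cdot dx\rangle&=-([u,x],[u',y]_+)+([u',x],[u,y]_+),\\
-\langle u\wedge u',d[x,y]\rangle&=([u,x],[u',y])-([u',x],[u,y]).
\end{align*}
The sum is $([u,x]_0,[u',y]_0)-([u',x]_0,[u,y]_0)=(\beta,\gamma)\langle u\wedge u',x\wedge y\rangle$. This proves \eqref{eqA1}.

For \eqref{eqA2} we pair the first tensor factor with $u$. Since $d(x\otimes v)=dx\otimes v-x\wedge dv$, the relevant terms are
\begin{align*}
\langle u,d\partial(x\otimes v)\rangle&=-uxv,\\
\langle u,\partial(dx\otimes v)-\Box x\otimes v\rangle&=[u,x]_-v,\\
\langle u,-\partial(x\wedge dv)-x\otimes\Box v\rangle&=[u,x]_+v+xuv.
\end{align*}
Their sum is $-[u,x]_0v=-(\beta,\nu)(u,x)v$, as required.

Now consider trivial coefficients, and let $A$ act on $\Lambda_\mu$ by $\Box-\frac12c(\mu)$. It has order at most $2$ and commutes with $\partial_0$. It vanishes on $1$ and on the $f_i$, since $c(0)=c(-\alpha_i)=0$. Let $\beta>0$ be non-simple, and assume that $A$ vanishes in all weights above $-\beta$. In weight $-\beta$ it then vanishes on $\Lambda^2$ by \eqref{eqA1}, on $\Lambda^1$ by the surjectivity in \eqref{eqgen}, and in higher degrees by Lemma \ref{lemloc}. Hence $A=0$.

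For general $M$, let $A$ act in weight $\mu$ by $\Box-\frac12(c(\mu)-1\otimes\Omega)$. By \eqref{eqops} and the case of trivial coefficients, $A$ has order at most $1$. It vanishes on $C_0$ by the definition of $\Omega$, and then on $C_1$ by \eqref{eqA2}. Lemma \ref{lemloc} gives $A=0$. \qed

\begin{thebibliography}{DGMS}

\bibitem[CKW]{CKW} S.-J. Cheng, J.-H. Kwon, W. Wang, Kostant homology formulas for oscillator modules of Lie superalgebras, Adv. Math. 224 (2010).

\bibitem[CZ]{CZ} S.-J. Cheng, R. B. Zhang, Analogue of Kostant's $\mathfrak u$-cohomology formula for the general linear superalgebra, Int. Math. Res. Not. (2004).

\bibitem[Cor]{Cor} K. Corlette, Flat $G$-bundles with canonical metrics, J. Differential Geom. 28 (1988).

\bibitem[Co]{Co} K. Coulembier, Bernstein-Gelfand-Gelfand resolutions for basic classical Lie superalgebras, J. Algebra 399 (2014). Numbering as in arXiv:1301.2243.

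\bibitem[Co2]{Co2} K. Coulembier, On a class of tensor product representations for the orthosymplectic superalgebra, arXiv:1205.0119.

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, Real homotopy theory of K\"ahler manifolds, Invent. Math. 29 (1975).

\bibitem[DM]{DM} P. Deligne, J. Morgan, Notes on supersymmetry (following Joseph Bernstein), in: Quantum fields and strings: a course for mathematicians, AMS, 1999.

\bibitem[EW]{EW} B. Elias, G. Williamson, The Hodge theory of Soergel bimodules, Ann. of Math. 180 (2014).

\bibitem[GL]{GL} H. Garland, J. Lepowsky, Lie algebra homology and the Macdonald-Kac formulas, Invent. Math. 34 (1976).

\bibitem[HPR]{HPR} J.-S. Huang, P. Pand\v{z}i\'c, D. Renard, Dirac operators and Lie algebra cohomology, Represent. Theory 10 (2006).

\bibitem[HX]{HX} J.-S. Huang, W. Xiao, Dirac cohomology of highest weight modules, Selecta Math. 18 (2012).

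\bibitem[Ko]{Ko} B. Kostant, Lie algebra cohomology and the generalized Borel-Weil theorem, Ann. of Math. 74 (1961).

\bibitem[Ku]{Ku} S. Kumar, Kac-Moody groups, their flag varieties and representation theory, Birkh\"auser, 2002.

\bibitem[Mud]{Mud} A. Mudrov, Contravariant form on tensor product of highest weight modules, SIGMA 15 (2019), 026.

\bibitem[Mu]{Mu} I. Musson, Lie superalgebras and enveloping algebras, AMS, 2012.

\bibitem[NSS]{NSS} S. Noja, S. Schmidt, R. Senghaas, Cubic Dirac operators and Dirac cohomology for basic classical Lie superalgebras, arXiv:2503.04187.

\bibitem[PW]{PW} W. Pusz, S. L. Woronowicz, Functional calculus for sesquilinear forms and the purification map, Rep. Math. Phys. 8 (1975).

\bibitem[SV]{SV} W. Schmid, K. Vilonen, Hodge theory and unitary representations of reductive Lie groups, in: Frontiers of mathematical sciences, International Press, 2011.

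\bibitem[Si]{Si} C. Simpson, Higgs bundles and local systems, Publ. Math. IH\'ES 75 (1992).

\bibitem[Xi]{Xi} W. Xiao, Dirac operators and cohomology for Lie superalgebras, arXiv:1503.00523.

\end{thebibliography}

\end{document}
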